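\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\se}{\mathsf{e}}
\newcommand{\cl}{\mathsf{c}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Mixing and rigidity of L\'evy-driven CARMA random fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We address the open question of whether L\'evy-driven CARMA random fields on $\R^d$, $d\ge2$, are $\alpha$- or $\beta$-mixing. In even dimensions, including the plane, the answer is a dichotomy. If the driving noise has a Gaussian part, the field is exponentially $\beta$-mixing. Otherwise it is \emph{rigid}: its values on any ball determine it on all of $\R^d$. In odd dimensions, pure-jump fields undergo a phase transition. If the jumps larger than $\varepsilon$ have intensity of order $\log^{\kappa}(1/\varepsilon)$, the field is rigid for $\kappa<d-1$ and exponentially $\beta$-mixing for $\kappa>d-1$. The results also cover non-Gaussian Mat\'ern fields, for which we obtain a necessary and sufficient condition in the plane. No density or symmetry of the L\'evy measure is assumed.
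\end{abstract}

\maketitle

\section{Introduction}

The object of this paper is the random field
\begin{equation}\label{model}
X(s)=\int_{\R^d}g(s-v)L(dv),\qquad s\in\R^d,\ d\ge2,
\end{equation}
where $L$ is a L\'evy random measure. When $g$ is a linear combination of functions $e^{-\lambda_i|s|}$, $X$ is the isotropic continuous autoregressive moving average (CARMA) field of Brockwell and Matsuda \cite{BM}. When $g$ is the Green function of $(\lambda^2-\Delta)^{\gamma}$, it is a Mat\'ern field; see \cite{Bo,WB} for non-Gaussian versions. These are basic models for non-Gaussian spatial data.

Asymptotic theory for irregularly spaced spatial data usually rests on $\alpha$- or $\beta$-mixing \cite{La,LZ,Ku}, and it has not been known whether these models satisfy either condition. Kurisu \cite[Section 5]{Ku} poses this as an open question for CARMA fields. He works around it by an $m_n$-dependent approximation, as do \cite{KKS,KM}. Curato, Stelzer and Str\"oh \cite{CSS} note the absence of strong mixing results for general L\'evy noise and prove $\eta$-weak dependence, which controls Lipschitz functionals. Mixing in the ergodic-theoretic sense is proved in \cite{PV}. Strong mixing results are available for CARMA processes on the line \cite{SS}, for Gaussian processes and fields \cite{IR,Ro}, and for max-infinitely divisible fields \cite{DE}. Markov properties of linear infinitely divisible fields are studied in \cite{Su,Iw}.

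We obtain three results.
\begin{itemize}
\item[(i)] In even dimensions, a CARMA field is $\alpha$- or $\beta$-mixing if and only if $L$ has a Gaussian part. Without one, an arbitrarily small ball determines the entire field.
\item[(ii)] In odd dimensions, sufficiently many small jumps can replace the Gaussian part. We identify the critical exponent.
\item[(iii)] In the plane, we classify all CARMA and Mat\'ern fields by an exact criterion.
\end{itemize}
Whenever we prove mixing, the coefficients decay exponentially in the distance, grow at most linearly in the size of one set, and do not depend on the other set. One case remains open: part of the critical exponent itself when $d\ge3$ (Section \ref{open}).

The failure of mixing found here is not the arithmetic obstruction of Andrews \cite{An}, since it occurs for normal inverse Gaussian and stable noise. It also differs from the maximal rigidity of \cite{GL,LR}, which comes from the spectrum. When our rigid fields have finite variance, they share their covariance with exponentially mixing Gaussian fields.

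The parity of $d$ matters because $e^{-\lambda|s|}$ is a multiple of the Green function of $(\lambda^2-\Delta)^{(d+1)/2}$, and this operator is local only for odd $d$. A pure-jump noise can be read off locally from the singularities of the field. In the nonlocal case we combine this fact with anti-locality \cite{SG,Mu}, which we prove for our kernels by a heat semigroup argument in the spirit of \cite{FGKU}. The local case is harder. For mixing, we hide a distant perturbation by moving smaller and smaller jumps. Each step uses integration by parts in the jump locations (cf.\ \cite{CP}) and the small-ball method (cf.\ \cite{KoM}). For rigidity, we prove unique continuation through a dense random set of poles. A deterministic relative is the uniqueness problem for Wolff--Denjoy series \cite{Si}. In the plane we use Carleman estimates with polynomial weights, an idea of Donnelly and Fefferman \cite{DF}. For $d\ge3$ we use Maurey's empirical method, as in \cite{RV}, to control two Poisson configurations with arbitrary dependence between them.

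Section \ref{settings} describes the fields and the mixing coefficients. Section \ref{main} states the results, Section \ref{examples} gives examples, and Section \ref{discussion} discusses consequences for inference. The proofs are in the appendices.

\subsection{Notations}
We write $|v|$ for the Euclidean norm, $B(z,r)$ for an open ball, and $B_r=B(0,r)$. For a measure or distribution $f$, $f(u)$ is its value at the function $u$. The total variation norm of a measure is $\|f\|$, and $d_{TV}$ is the total variation distance between laws. $H^n$ is the $L^2$ Sobolev space. Positive constants $c,C$ may change from line to line. A quantity is $O(\tau^{-\infty})$ if it is $O(\tau^{-N})$ for every $N$.

\section{Settings}\label{settings}

\subsection{L\'evy-driven moving average random fields}

\begin{assumption}\label{ass}
\begin{enumerate}
\item[(A1)] The Fourier transform of $g$ is $\phi(|\xi|^2)$, where
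\[
\phi(z)=\sum_{i=1}^pc_i(\lambda_i^2+z)^{-\gamma},\qquad 0<\lambda_1<\dots<\lambda_p,\quad c_i\in\R\setminus\{0\},\quad\gamma>d/4 .
\]
\item[(A2)] $L$ is a homogeneous L\'evy random measure with arbitrary drift, Gaussian variance $\sigma_0\ge0$ and L\'evy measure $\nu$, where $(\sigma_0,\nu)\ne(0,0)$. Moreover, $\int_{|x|>1}|x|^\theta\nu(dx)<\infty$ for some $\theta\in(0,1]$.
\end{enumerate}
\end{assumption}

This assumption is in force throughout. The Fourier transform of $e^{-\lambda|s|}$ is $C_d\lambda(\lambda^2+|\xi|^2)^{-(d+1)/2}$. Thus the CARMA fields of \cite[Section 5.1]{Ku} have $\gamma=(d+1)/2$, and we use the name CARMA for this case. Mat\'ern fields have $p=1$.

We measure the activity of the small jumps by
\[
H(t)=\int\min\{1,e^{2t}x^2\}\nu(dx),\qquad
I_d=\int_1^\infty\frac{dt}{(tH(t))^{1/d}},\qquad
\kappa=\liminf_{t\to\infty}\frac{\log H(t)}{\log t}.
\]
The nondecreasing function $H(t)$ counts the jumps larger than $e^{-t}$ per unit volume, and adds the rescaled variance of the others. Note that $\kappa>d-1$ implies $I_d<\infty$.

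\subsection{Mixing condition}
Let $\F(T)=\sigma(X(s):s\in T)$, completed by null sets. Put
\[
\bar\alpha(T_1,T_2)=\sup\{|P(E_1\cap E_2)-P(E_1)P(E_2)|:E_i\in\F(T_i)\}.
\]
Let $\bar\beta(T_1,T_2)$ be the total variation distance between the law of $(X|_{T_1},X|_{T_2})$ and the product of its marginals. Then $2\bar\alpha\le\bar\beta\le1$ and $\bar\alpha\le1/4$. Let $\mathcal R(b)$ consist of the sets covered by at most $b$ unit cubes, and define
\[
\beta(a;b)=\sup\{\bar\beta(T_1,T_2):\dist(T_1,T_2)\ge a,\ T_1,T_2\in\mathcal R(b)\}.
\]
Define $\alpha(a;b)$ likewise. The field is $\beta$-mixing ($\alpha$-mixing) if $\beta(a;b)\to0$ ($\alpha(a;b)\to0$) as $a\to\infty$ for every $b\ge1$.

\begin{definition}
$X$ is \emph{rigid} if $L$, and hence $X$, is $\F(B)$-measurable for every open ball $B$.
\end{definition}

The law of $L$ has no atoms. Hence a rigid field has $\bar\alpha(B,B')=1/4$ and $\bar\beta(B,B')=1$ for any two balls.

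\subsection{Discussion on mixing conditions}
In \cite{Ku}, $\mathcal R(b)$ consists of finite unions of cubes of total volume at most $b$. Rigidity excludes mixing under either definition. For a positive result, the cubes must not be arbitrarily small, for the reason discovered by Bradley \cite{Br}. Indeed, suppose that $X(0)$ and $X(h)$ are dependent, and let $e\perp h$ be a unit vector. By the ergodic theorem, the law of $(X(je),X(h+je))_{j\ge1}$ is singular to the product of the laws of its two component sequences. Finitely many of these sites can be covered by cubes of arbitrarily small volume. Allowing such cubes would therefore force $\beta(a;b)=1$ for all $a<|h|$, even for Gaussian fields.

\section{Main results}\label{main}

\subsection{Exponential mixing and rigidity}

\begin{theorem}\label{mix}
Suppose that one of the following holds:
\begin{enumerate}
\item[(a)] $\sigma_0>0$;
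\item[(b)] $\gamma\in\N$ and $I_d<\infty$.
\end{enumerate}
Then there are $c,C>0$ such that, for all $b\ge1$, $T\in\mathcal R(b)$ and $T'\subset\R^d$,
\[
\bar\beta(T,T')\le Cb\,e^{-c\dist(T,T')}.
\]
In particular, $\beta(a;b)\le Cbe^{-ca}$.
\end{theorem}

We call a field with this property \emph{exponentially $\beta$-mixing}.

\begin{theorem}\label{rigid}
Suppose that $\sigma_0=0$ and that one of the following holds:
\begin{enumerate}
\item[(a)] $\gamma\notin\N$;
\item[(b)] $d=2$ and $I_2=\infty$;
\item[(c)] $d\ge3$ and $\kappa<d-1$.
\end{enumerate}
Then $X$ is rigid. In particular, $\alpha(a;b)=1/4$ and $\beta(a;b)=1$ for all $a>0$ and $b\ge1$.
\end{theorem}

\subsection{Classification}
The next two corollaries follow directly from the theorems.

\begin{corollary}\label{carma}
Let $X$ be a CARMA field.
\begin{enumerate}
\item[(i)] If $d$ is even, then $X$ is exponentially $\beta$-mixing when $\sigma_0>0$, and rigid when $\sigma_0=0$.
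\item[(ii)] If $d\ge3$ is odd, then $X$ is exponentially $\beta$-mixing when $\sigma_0>0$ or $\kappa>d-1$. It is rigid when $\sigma_0=0$ and $\kappa<d-1$.
\end{enumerate}
\end{corollary}

\begin{corollary}\label{plane}
Let $d=2$. Then $X$ is either rigid or exponentially $\beta$-mixing. The latter holds if and only if
\[
\sigma_0>0,\qquad\text{or}\qquad\gamma\in\N\ \text{ and }\ \int_1^\infty\frac{dt}{\sqrt{tH(t)}}<\infty .
\]
\end{corollary}

\subsection{Stochastic sampling design}
Rigidity persists in sampled data. As in \cite{Ku}, let $\mathcal S_n=\{A_nS_1,\dots,A_nS_n\}$ with $A_n\to\infty$. The $S_j$ are i.i.d., independent of $L$, with a continuous positive density on $[0,1]^d$.

\begin{corollary}\label{sample}
Let $X$ be rigid and $nA_n^{-d}\to\infty$. For any two balls $B,B'\subset(0,\infty)^d$, the coefficient $\bar\alpha(\mathcal S_n\cap B,\mathcal S_n\cap B')$, computed given the sites, tends to $1/4$ in probability.
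\end{corollary}

\section{Examples}\label{examples}

For compound Poisson noise, $H$ is bounded. For gamma and variance gamma (Laplace) noise, $H(t)\asymp t$. For stable, tempered stable and normal inverse Gaussian (NIG) noise, $H$ grows exponentially. The results therefore give the following table.

\begin{center}
\begin{tabular}{l|ccc}
Noise & CARMA, $d=2$ & Mat\'ern, $d=2$, $\gamma\in\N$ & CARMA, $d=3$\\ \hline
Compound Poisson & rigid & rigid & rigid\\
Gamma, Laplace & rigid & rigid & rigid\\
NIG, (tempered) stable & rigid & mixing & mixing\\
Any noise with $\sigma_0>0$ & mixing & mixing & mixing
\end{tabular}
\end{center}

The NIG and Laplace Mat\'ern models of \cite{Bo,WB} thus fall on opposite sides when $d=2$ and $\gamma=1$. The NIG model becomes rigid as soon as $\gamma$ is moved off the integers. The Laplace model is close to the boundary: for $d=2$, $\gamma\in\N$, $\sigma_0=0$ and $H(t)\asymp t(\log t)^q$, the field is mixing exactly when $q>2$.

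\section{Discussion}\label{discussion}

\subsection{Consequences for inference}
No pure-jump planar CARMA field satisfies the mixing assumptions of \cite{La,LZ} or Condition (M3) of \cite{Ku}. Some substitute, such as the approximation in \cite[Section 5]{Ku} or weak dependence \cite{CSS}, is therefore necessary. Under mixed increasing domain sampling, Corollary \ref{sample} shows that imposing these conditions only at the sampled sites does not help.

Under Theorem \ref{mix}, limit theorems for mixing fields, such as \cite{Bol}, apply to all measurable local functionals with enough moments. No Lipschitz condition is needed. The conclusion extends to the locally stationary fields
\[
X_{s,A_n}=\sum_{i=1}^pr_i(s/A_n)\int e^{-\lambda_i|s-v|}L(dv)
\]
of \cite{Ku}, uniformly in $n$, when $d$ is odd and either $\sigma_0>0$ or $I_d<\infty$. Indeed, each integral is then a differential operator applied to the single field $g_0*L$ of Appendix \ref{prelim}, and we prove the bound for that field.

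\subsection{Remaining questions}\label{open}
Under Assumption \ref{ass}, the only case not settled is
\[
d\ge3,\qquad\gamma\in\N,\qquad\sigma_0=0,\qquad\kappa=d-1,\qquad I_d=\infty .
\]
We expect rigidity there, as in the plane, but have not proved it. We also do not treat complex $\lambda_i$, or the mixing of a rigid field observed on a fixed lattice.

\appendix

\section{Proofs}

\subsection{Preliminaries}\label{prelim}

By the L\'evy--It\^o decomposition, $L$ is the sum of a drift, a Gaussian white noise, the compensated jumps $x\delta_v$ with $|x|\le1$, and the jumps with $|x|>1$. For each Borel set $U$, $1_UL$ is a.s.\ a tempered distribution. Indeed, the square integrable parts lie in a polynomially weighted $H^{-d}$, and $\sum_{|x|>1}|x|(1+|v|)^{-(d+1)/\theta}$ has a finite $\theta$-th moment.

The function $\phi$ is holomorphic in $\operatorname{Re}z>-\lambda_1^2$ and is not identically zero. Near infinity it is $z^{-\gamma}$ times a convergent power series in $1/z$. Hence we can write
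\[
\phi=\mathsf q\,\phi_0,\qquad|\phi_0(|\xi|^2)|\ge c(1+|\xi|)^{-n_0},
\]
with a real polynomial $\mathsf q$ and an integer $n_0$. If $\gamma\notin\N$, we let $\mathsf q$ collect the finitely many zeros of $\phi$ in $[0,\infty)$. If $\gamma\in\N$, we take $\phi_0=1/\mathsf p$, where $\mathsf p(z)=\prod_i(\lambda_i^2+z)^\gamma$, and put $\mathcal P=\mathsf p(-\Delta)$. Let $g_0$ have Fourier transform $\phi_0(|\xi|^2)$, so that $g=\mathsf q(-\Delta)g_0$.

The inverse Fourier transform of a classical symbol is smooth and rapidly decreasing away from the origin. We use this twice. First, apply it to $\phi_0((\xi+i\eta)\cdot(\xi+i\eta))$ and its square, for $|\eta|\le\lambda_1/2$. It shows that $g$, $g_0$ and $g_0*g_0$ are smooth off the origin, with exponentially decaying derivatives. Second, apply it to $1/\phi_0(|\xi|^2)$ and use elliptic regularity for $\mathsf q(-\Delta)$. For tempered $\mu$ and open $B$, this gives
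\begin{equation}\label{hypo}
g*\mu\in C^\infty(B)\quad\Longrightarrow\quad\mu\in C^\infty(B).
\end{equation}

For $\dist(z,U)\ge2$ and every $n$, we have
\begin{equation}\label{tail}
E\|g_0*(1_UL)\|^\theta_{C^n(B(z,1))}\le C_ne^{-c\dist(z,U)}.
\end{equation}
This follows from Sobolev embedding and the $L^2$ isometry for the centered parts, and from subadditivity of $y\mapsto y^\theta$ for the large jumps.

For small $c$, the map $s\mapsto g(s-\cdot)$ is continuous into $L^2(e^{c|v|}dv)$, and $L$ is continuous in probability on this space. So $X$ is stochastically continuous. Riemann sums and approximate identities show that, for open $T$, $\F(T)$ is generated by the restriction to $T$ of the distribution $g*L$.

\subsection{Proof of Theorem \ref{mix}}
Since $\mathsf q(-\Delta)$ is local, we may replace $X$ by $g_0*L$. We may assume that $a=\dist(T,T')\ge40$. Put $\rho=\dist(\cdot,T)$ and
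\[
T_1=\{\rho<1\},\quad T_2=\{\rho>a-1\},\quad U_1=\{\rho\le a/2\},\quad U_2=\R^d\setminus U_1 .
\]
Take smooth functions $\chi_1,\chi_2$ with derivatives bounded independently of $T$ and $a$, as follows. The function $\chi_1$ is $1$ on $\{\rho\le6\}$ and $0$ on $\{\rho\ge7\}$. The function $\chi_2$ is $1$ on $\{\rho\ge a-6\}$ and $0$ on $\{\rho\le a-7\}$.

If $(X|_{T_1},X|_{T_2})$ is within $\varepsilon$ in total variation of some independent pair, then $\bar\beta(T_1,T_2)\le3\varepsilon$. We find such a pair with $\varepsilon=Cbe^{-ca}$.

\smallskip
\emph{Case (a).} Write $L=L^G+L^J$, where $L^G$ is the Gaussian part. Put $X^G=g_0*L^G$, $X_i=g_0*(1_{U_i}L^J)$ and $h=\chi_1X_2+\chi_2X_1$. Summing \eqref{tail} over unit balls gives $E\|h\|_{H^{n_0}}^\theta\le Cbe^{-ca}$. Moreover, $h=g_0*f$ with $\|f\|_{L^2}\le C\|h\|_{H^{n_0}}$. Conditioning on $L^J$ and applying the Cameron--Martin theorem, we obtain
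\[
d_{TV}(X,X-h)\le E\min\{1,C\|h\|_{H^{n_0}}\}\le Cbe^{-ca}.
\]
On $T_i$ we have $X-h=X^G+X_i$, and $X^G,X_1,X_2$ are independent. It remains to decouple $X^G$, which we do by the classical method of canonical correlations \cite{IR}.

For test functions $\varphi_i$ supported in $T_i$, the covariance of $X^G(\varphi_1)$ and $X^G(\varphi_2)$ is $\iint K(x,y)\varphi_1(x)\varphi_2(y)\,dx\,dy$, where
\[
K(x,y)=\sigma_0\chi_1(x)(g_0*g_0)(x-y)\chi_2(y).
\]
Also $\operatorname{Var}X^G(\varphi)\ge c\|\varphi\|^2_{H^{-n_0}}$. Hence the canonical correlations $r_j$ of the two restrictions satisfy
\[
\sum_jr_j^2\le C\|K\|^2_{H^{2n_0}(\R^{2d})}\le Cbe^{-ca}.
\]
We may assume that this bound is at most $1/2$. Then the mutual information $-\frac12\sum\log(1-r_j^2)$ is at most $\sum r_j^2$, and Pinsker's inequality completes this case.

\smallskip
\emph{Case (b).} Put $X_i=g_0*(1_{U_i}L)$, $h_1=\chi_1X_2$, $h_2=\chi_2X_1$ and $f_i=\mathcal Ph_i$. Then $h_i=g_0*f_i$. Since $\mathcal PX_i=1_{U_i}L$, the smooth function $f_1$ is supported in $\{6\le\rho\le7\}$, and $f_2$ is supported in $\{a-7\le\rho\le a-6\}$. Split $f_i$ into at most $Cba^d$ pieces $f_{i,z}$, each supported in a ball $B(z,1)$ centered in the corresponding shell. By \eqref{tail}, $E\|f_{i,z}\|^\theta\le Ce^{-ca}$.

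The ball $B(z,4)$ lies in $U_i$ and misses $T_1\cup T_2$. So $\mathcal P(g_0*\varphi)=0$ in $B(z,4)$ for every test function $\varphi$ supported in $T_1\cup T_2$. The function $h_i$ depends only on the noise outside $U_i$. Condition on that noise and apply Lemma \ref{shift} to each piece. On $T_1\cup T_2$, the conditional laws of $X_i$ and $X_i-h_i$ then differ by at most $\sum_z\min\{1,C\|f_{i,z}\|^c\}$. This sum has expectation at most $Cbe^{-ca}$.

With $i=1$, we may thus replace $(X|_{T_1},X|_{T_2})$ by $(X_1|_{T_1},X|_{T_2})$. With $i=2$, we may replace the latter by the independent pair $(X_1|_{T_1},X_2|_{T_2})$. \qed

\subsection{Proof of Theorem \ref{rigid}: reduction and case (a)}

A translation and dilation preserve the hypotheses, so let $B=B_1$. Take two copies of the jump configuration that are conditionally independent given $\F(B)$. Let $L,L'$ be the resulting noises, and put $\mu=L-L'$. Then $g*\mu=0$ on $B$. It suffices to prove that $\mu=0$ a.s., since the conditional law of $L$ is then a point mass.

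We first show that
\begin{equation}\label{local}
\text{$L$ and $L'$ have the same jumps in $B$, and $\mu=0$ on $B$.}
\end{equation}
By \eqref{hypo}, $\mu$ is smooth in $B$. Take a closed box $[s_0,s_1]\times Q\subset B$ and $\psi\in C_c^\infty(Q)$. The process $Y(s)=L(1_{(s_0,s]}\otimes\psi)$ is a L\'evy process without Gaussian part. A jump $x\delta_v$ of $L$ produces the jump $x\psi(v_2,\dots,v_d)$ of $Y$ at time $v_1$. Define $Y'$ from $L'$ in the same way. The distributional derivative of $Y-Y'$ is smooth, so $Y$ and $Y'$ have the same jumps. By the L\'evy--It\^o decomposition, both processes are the same function of their jumps. Hence $Y=Y'$ a.s. Letting the box and $\psi$ run through countable dense families proves \eqref{local}.

Now let $\gamma\notin\N$. Let $p_t$ be the kernel of $e^{t\Delta}$. Then
\[
g=\int_0^\infty k(t)p_t\,dt,\qquad k(t)=\frac{t^{\gamma-1}}{\Gamma(\gamma)}\sum_ic_ie^{-\lambda_i^2t}.
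\]
Fix $z\in B$ and put $u(t)=(p_t*\mu)(z)$. Since $\mu$ is tempered and vanishes near $z$, all derivatives of $u$ are $O(e^{-c/t})$ at $0$ and grow at most polynomially. For every $n\ge0$,
\begin{equation}\label{mom}
0=\Delta^n(g*\mu)(z)=\int_0^\infty k\,u^{(n)}dt=\int_0^\infty\big((-\partial_t)^nk\big)u\,dt .
\end{equation}
Take an integer $m>\gamma$ and put $R(y)=\prod_i(y-\lambda_i^2)^m$. Then
\[
R(-\partial_t)k(t)=\int_{\lambda_1^2}^\infty e^{-yt}r(y)\,dy,\qquad
r(y)=\frac{\sin\pi\gamma}{\pi}R(y)\sum_ic_i(y-\lambda_i^2)^{-\gamma}1_{\{y>\lambda_i^2\}}.
\]
For $0<\gamma<1$ this follows from Euler's reflection formula, and it extends to $0<\gamma<m$ by analyticity in $\gamma$.

Let $\hat u(y)=\int_0^\infty e^{-yt}u(t)dt$. We have $\int_0^\infty e^{-yt}|u(t)|dt\le Ce^{-c\sqrt y}$ for $y\ge\lambda_1^2$. By \eqref{mom}, all moments of $r\hat u$ vanish. The function $s\mapsto\int r(y)\hat u(y)\cos(s\sqrt y)dy$ is analytic in a strip and has zero Taylor series at $0$. Hence $r\hat u=0$.

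Since $\gamma\notin\N$, $r$ is nonzero just to the right of $\lambda_1^2$. So $\hat u$ vanishes on an interval, and $u\equiv0$. Thus the real analytic function $p_1*\mu$ vanishes on $B$, and hence everywhere. Therefore $\mu=0$. \qed

\subsection{Proof of Theorem \ref{rigid}: case (b)}

By case (a), we may assume $\gamma\in\N$ in cases (b) and (c). We begin with notation for both cases. Let $\lambda=\lambda_1$, and let $G$ be the Green function of $\lambda^2-\Delta$. The function $\mathsf p(z)\phi(z)/(\lambda^2+z)$ is a nonzero multiple of $(\lambda^2+z)^{-1}$ plus a polynomial. Since $g*\mu$ and $\mu$ vanish on $B$, it follows that
\begin{equation}\label{green}
w:=G*\mu=0\quad\text{on }B_1.
\end{equation}
For an integer $M$ and $t>0$, let $Z$ and $Z'$ be the locations in $B_M$ of the jumps of $L$ and $L'$ with $|x|>e^{-t}$. Each is a Poisson process of intensity at most $H(t)$. We know nothing about their joint law. The deterministic terms of $L$ and $L'$ cancel, so
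\[
\mu=\mu_1+\mu_2+\mu_3,\qquad\mu_1=\sum_{z\in W}a_z\delta_z,\qquad W\subset(Z\cup Z')\setminus B_1,\quad a_z\neq0 .
\]
Here $\mu_2$ is the difference of the compensated sums of the remaining jumps in $B_M$, and $\mu_3$ is supported outside $B_M$. Each of the two compensated sums has variance at most $e^{-2t}H(t)$ per unit volume.

Now let $d=2$ and $I_2=\infty$. Since $G\in L^2\cap L^4$, a fourth moment bound for the jumps with $|x|\le1$ gives $w\in L^4_{\rm loc}$ a.s. Put
\[
\delta(t)=\varepsilon\min\{1,(t/H(t))^{1/2}\},
\]
where $\varepsilon$ is a small absolute constant. Call $t$ admissible if $H(t)\le t^3$, so that $\delta(t)\ge\varepsilon/t$. Let $t_j=K^j$, where $K>1$ is an absolute constant chosen in Step 2. By monotonicity of $H$, $I_2=\infty$ implies $\sum_j\delta(t_j)=\infty$. The inadmissible terms have a finite sum.

\smallskip
(Step 1) \emph{Almost sure bounds.} Fix $M>10$. Let $t=t_j$ be admissible and $\delta=\delta(t)$. Put $w_2=G*\mu_2$ and $w_1=w-w_2$. Then $E\|w_2\|_{L^2}^2\le Ct^3e^{-2t}$.

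For each of the $O(t^2)$ points $x\in(\delta/10)\mathbb Z^2\cap B_{M-5}$, rescale $B(x,\delta)$ to the unit disc of $\mathbb C$. Let $q_Z$ be the monic polynomial whose zeros are the rescaled points of $Z$ in $B_5$. These points have intensity at most $\varepsilon^2t$, and $\|q_Z\|_{C^1(B_5)}\le C\,11^{\deg q_Z}$. The Poisson generating functional gives
\[
E\|q_Z\|_{C^1(B_5)}+E\int_{B_5}|q_Z|^{-1}\le Ce^{C\varepsilon^2t}.
\]
Put $q=q_Zq_{Z'}$. By the Borel--Cantelli lemma and the Cauchy--Schwarz inequality, a.s.\ for all large admissible $t_j$ and all $x$,
\begin{equation}\label{qb}
\|w_2\|_{L^2}\le e^{-t/2},\qquad\|q\|_{C^1(B_5)}+\int_{B_5}|q|^{-1/2}\le e^{C\varepsilon^2t},
\end{equation}
with an absolute constant $C$.

\smallskip
(Step 2) \emph{A local estimate.} We show that, for these $t$ and $x$ with $t$ large,
\begin{equation}\label{three}
\|w\|_{L^2(B(x,\delta))}\le e^{-t/2}\quad\Longrightarrow\quad\|w\|_{L^2(B(x,2\delta))}\le e^{-t/K}.
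\end{equation}
We work in the rescaled variable, which changes norms by polynomial factors in $t$. Since $q$ vanishes at the poles, $q\Delta w_1=\lambda^2\delta^2qw_1$ in $B_5$. Equivalently, $4\bar\partial(q\partial w_1)=\lambda^2\delta^2qw_1$. The interior elliptic estimate for $\bar\partial$ gives
\[
\|q\nabla w_1\|_{L^2(B_r)}\le C\|q\|_{C^1(B_5)}\|w_1\|_{L^2(B_{r'})},\qquad(r,r')=(1/2,1),\ (4,5).
\]
Let $f=\chi w_1$, where the real cutoff $\chi$ equals $1$ on $\{1/2\le|z|\le3\}$ and is supported in $\{1/4\le|z|\le4\}$. Apply Lemma \ref{tech}(iv) with the weight $2\tau/|z|$, to $q\partial f$ and to $qf$. Since $|\partial f|=|\bar\partial f|$, we obtain
\[
\|e^{\tau/|z|}qf\|_{L^2}\le C\tau^{-1}\|e^{\tau/|z|}q\Delta f\|_{L^2}.
\]
We have $q\Delta f=\lambda^2\delta^2qf+q[\Delta,\chi]w_1$, and the first term is absorbed for large $\tau$. Therefore
\[
e^{\tau/2}\|qw_1\|_{L^2(B_2)}\le C\|q\|_{C^1(B_5)}\big(e^{4\tau}\|w_1\|_{L^2(B_1)}+e^{\tau/3}\|w_1\|_{L^2(B_5)}\big).
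\]
Take $\tau=t/9$. Then $\|qw_1\|_{L^2(B_2)}\le e^{C\varepsilon^2t-t/54}$ for large $t$. By H\"older's inequality and \eqref{qb},
\[
\int_{B_2}|w_1|^{2/5}\le\Big(\int_{B_2}|qw_1|^2\Big)^{1/5}\Big(\int_{B_2}|q|^{-1/2}\Big)^{4/5}\le e^{-t/300}
\]
if $\varepsilon$ is small. Add $w_2$ and interpolate with the $L^4$ bound on $w$. This proves \eqref{three} with an absolute constant $K$.

\smallskip
(Step 3) \emph{Propagation.} Let $1\le r\le M-6$. The balls $B(x,2\delta)$ with $B(x,\delta)\subset B_r$ cover $B_{r+\delta/2}$. So, for large admissible $t_j$,
\[
\|w\|_{L^2(B_r)}\le e^{-t_j/2}\quad\Longrightarrow\quad\|w\|_{L^2(B_{r+\delta(t_j)/2})}\le e^{-t_{j-1}/2}.
\]
For inadmissible $t_j$ we keep $r$ unchanged. Given a large $j$, choose $J$ so that the admissible $\delta(t_i)$ with $j<i\le J$ have sum at least $2M$. Start from \eqref{green} at index $J$ and descend to $j$. This gives $\|w\|_{L^2(B_{M-6})}\le e^{-t_j/2}$. Letting $j\to\infty$ and then $M\to\infty$ yields $w=0$, and so $\mu=0$. \qed

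\subsection{Proof of Theorem \ref{rigid}: case (c)}

Put $\tau=t/\log t$. There are $\eta>0$ and a sequence $t\to\infty$ along which $H(t)\le\tau^{d-1-2\eta}$ and $\sum1/\tau<\infty$. We only use $t$ in this sequence.

\smallskip
(Step 1) \emph{Almost sure bounds.} Let $n$ range over a $1/\tau$-net of the unit sphere with $O(\tau^{d-1})$ points, and let $k$ range over the integers in $[\tau/M,2\tau]$. Put
\[
o=n/2,\qquad\bar z=(1/2+\tau/k)n,\qquad\mathcal C=B(\bar z,\tau^{-1/2}\log\tau).
\]
Write $y=v-o=y_nn+y'$ with $y'\in n^\perp\cong\R^{d-1}$, and put $\pi(v)=ky'/y_n$. The Poisson process $\pi(Z\cap\mathcal C)$ lies in the ball of radius $R=6\tau^{1/2}\log\tau$. For large $\tau$, its intensity is at most
\[
C_MH(t)\tau^{1-d}\tau^{-1/2}\log\tau\le\tau^{-\eta}/R .
\]
Each of the following properties fails with probability $O(1/\tau)$.
\begin{enumerate}
\item[(G1)] Distinct points of $Z$ are more than $2\tau^{-2}$ apart, and likewise for $Z'$.
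\item[(G2)] For all $(n,k)$, $\pi(Z\cap\mathcal C)$ and $\pi(Z'\cap\mathcal C)$ are good in the sense of Lemma \ref{riesz}.
\item[(G3)] $|\mu_2(f)|\le e^{-t/2}\|f\|_{C^d(B_{M+1})}$ for all smooth $f$.
\end{enumerate}
For (G1), the expected number of close pairs is $O(H(t)^2\tau^{-2d})$. For (G2), use a union bound over the $O(\tau^d)$ choices of $(n,k)$. For (G3), use $E\|\mu_2\|^2_{H^{-d}}\le C_Me^{-2t}H(t)$. Hence a.s., for every $M$, these properties hold for all large $t$. Fix such an outcome. From now on constants may depend on it.

Suppose that $\mu\ne0$. Since $L$ and $L'$ are the same function of their jumps, the jumps differ at some point $z_*$. Choose $M$ so that
\begin{equation}\label{M}
M-2\ge(|z_*|+2)e^{4(|z_*|+1)}.
\end{equation}

\smallskip
(Step 2) \emph{A dominant group of atoms.} Join two points of $W$ if they are within $\tau^{-2}$. By (G1), this splits $W$ into groups $\se$ of one or two points. For $\se=\{z\}$, put $\|\se\|=|a_z|$. For $\se=\{z,z'\}$, in either order, put
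\[
\|\se\|=|a_z+a_{z'}|+|a_z||z-z'|.
\]
In both cases we call $z_\se=z$ the base point. The sum $|\sum_{z\in\se}a_zf(z)|$ is at most $\|\se\|$ times the $C^1$ norm of $f$ on the convex hull of $\se$.

All $\|\se\|$ are bounded by a constant. The group containing $z_*$ has $\|\se\|\ge c$ for large $t$. Indeed, the jumps above any fixed size form a locally finite set, so the size of a partner of $z_*$ tends to zero.

Let $\Phi(v)=(|v|-1/2)^{-1}$, which is at most $2$ on $W$. Choose the group $\se_0$, with base point $z_0$, that maximizes $\|\se\|e^{\tau\Phi(z_\se)}$. Comparison with the group of $z_*$ shows that, for large $t$,
\[
|z_0|\le|z_*|+1,\qquad\|\se_0\|\ge ce^{-2\tau}.
\]
Take $k=\lfloor\tau\Phi(z_0)\rfloor$, and take $n$ within $1/\tau$ of $z_0/|z_0|$. Then $k\ge\tau/(|z_*|+1)$ and $|\bar z-z_0|\le C/\tau$. With $q=|v|-1/2$, we have
\[
\Psi(v):=k\log|v-o|+\tau\Phi(v)=k\log q+\frac\tau q+\frac k2\log\Big(1+\frac{|v|-n\cdot v}{q^2}\Big).
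\]
It follows that $\Psi(v)-\Psi(\bar z)\asymp\tau|v-\bar z|^2$ on $\{1\le|v|\le M\}$. Put $\Lambda=\|\se_0\||z_0-o|^{-k}$. The maximality of $\se_0$ now gives, for every group,
\begin{equation}\label{peak}
\|\se\||z_\se-o|^{-k}\le C\Lambda e^{-c\tau|z_\se-\bar z|^2}.
\end{equation}

\smallskip
(Step 3) \emph{Test functions.} Let $\omega$ lie in the unit sphere $S^{d-2}$ of $n^\perp$, and put $\zeta=n+i\omega$, so that $\zeta\cdot\zeta=0$. From $G(y)=\int_0^\infty(4\pi s)^{-d/2}e^{-\lambda^2s-|y|^2/4s}ds$ we get $(-\zeta\cdot\nabla)^kG(y)=b_kU_{k,\omega}(v)$, where
\[
U_{k,\omega}(v)=(\zeta\cdot y)^k|y|^{2-d-2k}m_k(|y|),\qquad b_k=2^{k-2}\pi^{-d/2}\Gamma(k+d/2-1).
\]
Here $m_k(r)=E\exp(-\lambda^2r^2/4\Gamma_k)$, and $\Gamma_k$ is a gamma variable of shape $k+d/2-1$. The functions $(r\partial_r)^jm_k$ are bounded uniformly in $k$, and $m_k\to1$ locally uniformly. In particular,
\begin{equation}\label{Ub}
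|\partial^\alpha U_{k,\omega}(v)|\le C_\alpha k^{|\alpha|}|y|^{-k},\qquad|y|\ge1/4.
\end{equation}

Let $D$ be a product of boundedly many factors $J-j$. Here $j$ is a bounded constant, and $J$ is $-i$ times the generator of a planar rotation about a point of $B_M$. The span of the functions $\partial^\alpha G(\cdot-o)$ is invariant under infinitesimal translations and rotations. So it contains $DU_{k,\omega}$. By \eqref{local} and \eqref{green}, $\mu(\chi DU_{k,\omega})=0$, where the cutoff $\chi$ is $0$ on $B_{3/4}$ and $1$ outside $B_{7/8}$.

By (G3) and \eqref{Ub}, the contribution of $\mu_2$ is at most $e^{-t/2}\tau^C4^k$. The contribution of the fixed tempered distribution $\mu_3$ is at most $\tau^C(M-2)^{-k}$. On the other hand, $\Lambda\ge ce^{-2\tau}(|z_*|+2)^{-k}$. By \eqref{M} and $t/\tau\to\infty$, both contributions are $\Lambda O(\tau^{-\infty})$. By \eqref{peak}, so is that of the polynomially many groups with $z_\se\notin\mathcal C$.

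Apply Lemma \ref{riesz} to the points $\pi(z_\se)$ with $z_\se\in\mathcal C$. This partitions the remaining groups into clusters $\cl$. Let $F_\cl(\omega)$ be the sum of $a_zDU_{k,\omega}(z)$ over the at most $2m$ atoms of $\cl$. We have shown that, uniformly on $S^{d-2}$,
\begin{equation}\label{sum}
\sum_\cl F_\cl(\omega)=\Lambda O(\tau^{-\infty}).
\end{equation}

\smallskip
(Step 4) \emph{Separating the clusters.} The formula for $U_{k,\omega}$ is polynomial in $\omega$, and $\zeta\cdot y=y_n(1+i\omega\cdot\pi(v)/k)$. Let $\omega$ be complex with $|\omega|\le e$, and let $v$ lie in the convex hull of a group of $\cl$. For bounded $j$,
\[
\big|e^{-i\omega\cdot x_\cl}(1+i\omega\cdot\pi(v)/k)^{k-j}\big|\le\exp(CR^2/k+C\rho_\cl)\le e^{C'\rho_\cl}.
\]
Together with \eqref{peak}, this bounds the entire function $e^{-i\omega\cdot x_\cl}F_\cl(\omega)$ by $\Lambda e^{C\rho_\cl}$ on that complex ball. Let $p_\cl$ be its Taylor polynomial of degree $\lfloor\rho_\cl^2\rfloor$. By Cauchy's estimates, on $S^{d-2}$,
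\[
|F_\cl-e^{i\omega\cdot x_\cl}p_\cl|\le\Lambda e^{C\rho_\cl-\rho_\cl^2}=\Lambda O(\tau^{-\infty}).
\]
Lemma \ref{riesz} and \eqref{sum} give $\|p_\cl\|_{L^2(S^{d-2})}=\Lambda O(\tau^{-\infty})$. The supremum of $p_\cl$ on the sphere is at most $\tau^C$ times this norm. Hence, for the cluster $\cl_0$ containing $\se_0$, and uniformly in $D$,
\begin{equation}\label{one}
\sup_{S^{d-2}}|F_{\cl_0}|=\Lambda O(\tau^{-\infty}).
\end{equation}

\smallskip
(Step 5) \emph{Separating the atoms.} Since $\cl_0$ has at most $2m$ atoms, we can choose $\omega$ such that $|\zeta\cdot(z-z')|\ge c|z-z'|$ for any two of them. Indeed, for small $c$ each pair excludes only a small fraction of $S^{d-2}$. Put $\bar\partial=\frac12\zeta\cdot\nabla$. Then $\bar\partial^NU_{k,\omega}=(-2)^{-N}(b_{k+N}/b_k)U_{k+N,\omega}$. At the points of $\se_0$ we have $|y'|\le C/\tau$. Hence, for bounded $N$,
\[
|\bar\partial^NU_{k,\omega}(z)|\ge c|z_0-o|^{-k},\qquad z\in\se_0 .
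\]
Atoms of other groups are more than $\tau^{-2}$ away from $\se_0$.

Suppose that $\se_0=\{z_0\}$. Take $D$ from Lemma \ref{kill}, with target $z_0$, annihilating all other atoms of $\cl_0$. Then $|F_{\cl_0}(\omega)|\ge\tau^{-C}\Lambda$, which contradicts \eqref{one}.

Suppose that $\se_0=\{z_0,z_0'\}$. Do the same, listing $z_0'$ first. Then \eqref{one} gives
\[
|a_{z_0}||z_0-z_0'|=\|\se_0\|O(\tau^{-\infty}).
\]
Next take $D$ with target $z_0'$, annihilating the atoms outside $\se_0$. For this $D$,
\[
F_{\cl_0}(\omega)=(a_{z_0}+a_{z_0'})DU_{k,\omega}(z_0')+a_{z_0}\big(DU_{k,\omega}(z_0)-DU_{k,\omega}(z_0')\big).
\]
The last term is $\Lambda O(\tau^{-\infty})$, by \eqref{Ub} and the previous bound. So \eqref{one} gives $|a_{z_0}+a_{z_0'}|=\|\se_0\|O(\tau^{-\infty})$. Adding the two bounds yields $\|\se_0\|=\|\se_0\|O(\tau^{-\infty})$, again a contradiction. Therefore $\mu=0$. \qed

\subsection{Proof of Corollary \ref{sample}}
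Take an event $E_0\in\sigma(L)$ of probability $1/2$. By rigidity, $1_{E_0}$ is within $\varepsilon$ in $L^1$ of a bounded Lipschitz function of finitely many $X(s_i)$ with $s_i\in B$. By stochastic continuity, moving each $s_i$ by less than some $\delta>0$ costs at most another $\varepsilon$. With probability tending to one, each $B(s_i,\delta)\cap B$ contains a site. Thresholding at $1/2$ then gives an event in $\F(\mathcal S_n\cap B)$ that differs from $E_0$ with probability at most $4\varepsilon$. The same holds for $B'$, and $\varepsilon$ is arbitrary. \qed

\section{Auxiliary lemmas}

\begin{lemma}\label{shift}
Let $\gamma\in\N$ and $I_d<\infty$. Let $\mathcal H$ be the space of real solutions of $\mathcal Pu=0$ in $B_4$. There are $c,C>0$ such that, for every signed measure $f$ on $\overline B_1$ and every finite vector $u$ of elements of $\mathcal H$,
\[
d_{TV}\big(L(1_{B_3}u),\,L(1_{B_3}u)+f(u)\big)\le C\|f\|^c .
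\]
\end{lemma}

\begin{proof}
Independent summands can only decrease the distance. Also $H(t)\to\infty$, so removing a finite part of $\nu$ keeps $I_d$ finite. We may thus assume that $\nu$ is supported in $[-1,1]$.

\smallskip
(Step 1) \emph{Allocating the jumps to scales.} For $j\ge1$, let $k_j=2^j$ and $a_j=(k_j^{d-1}/H(k_j))^{1/d}$. By monotonicity, $\sum a_j\le2I_d$. For a large constant $A$, fixed in Step 2, put
\[
\delta_j=A\sum_i2^{-|i-j|/(2d)}a_i,\qquad H_j=A^dk_j^{d-1}\delta_j^{-d}.
\]
Then $\sum\delta_j<\infty$, $\delta_j\ge c/k_j$ and $H_j\le H(k_j)$. Since $d\ge2$, we also have $H_{j+1}\ge\sqrt2H_j$.

We construct finite measures $\nu_j$ with
\begin{equation}\label{alloc}
\sum_j\nu_j\le\nu,\qquad\int\min\{1,e^{4k_j}x^2\}\nu_j(dx)=H_j/20 .
\end{equation}
Split $\nu$ into two equal halves. If $\nu(|x|>e^{-2k_j})\ge H_j/2$, take mass $H_j/20$ from the unused part of the first half on that set. This is possible because $H_j/4-\sum_{i<j}H_i/20\ge H_j/20$. Otherwise,
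\[
e^{2k_j}\int_{|x|\le e^{-2k_j}}x^2\nu(dx)\ge H_j/2 .
\]
Then a suitable finite measure $\nu_j\le e^{-2k_j}\nu$ satisfies the equality in \eqref{alloc}. These measures fit into the second half, since $\sum e^{-2k_j}<1/2$. Let $L_j$ be independent compound Poisson noises on $B_3$ with L\'evy measures $\nu_j$.

\smallskip
(Step 2) \emph{Shifting finitely many moments.} Fix a large $j$, and write $k=k_j$ and $\delta=\delta_j$. Take a cube $Q\subset B_3$ of side $\delta$ and rescale it to $Q_0=[-1/2,1/2]^d$. Let $\mathcal T$ be the space of Taylor polynomials at the center, of degree less than $k$, of elements of $\mathcal H$. The equation $\mathcal Pu=0$ determines these polynomials from the coefficients with $\alpha_d<2\deg\mathsf p$. So $\dim\mathcal T\le Ck^{d-1}$.

For $T\in\mathcal T$ we have $\mathsf p(-\delta^{-2}\Delta)T(0)=0$. Since $\mathsf p(0)\ne0$ and $\delta\ge c/k$, Lemma \ref{tech}(i) gives $|T(0)|\le k^C\|\nabla T\|_\infty$. Hence $\|\nabla T\|_\infty\ge k^{-C}$ when $\|T\|_{L^2(Q_0)}=1$. By the Remez inequality in the same lemma, each such $T$ has an index $l$ for which
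\begin{equation}\label{remez}
\{v\in\tfrac12Q_0:|\partial_lT(v)|\ge e^{-C_1k}\}\ \text{ has volume at least }2^{-d-1}.
\end{equation}

Let $x_i$ be the sizes of the jumps of $L_j$ in $Q$, and let $v_i\in Q_0$ be their locations. Put $w_i=\min\{1,e^{4k}x_i^2\}$. By \eqref{alloc}, $\sum w_i$ has mean $N=A^dk^{d-1}/20$. It lies in $[N/2,2N]$ except with probability $2e^{-N/8}$. Condition on sizes with this property. The $v_i$ are then independent and uniform.

Let $U$ be the column vector formed by an orthonormal basis of $\mathcal T\subset L^2(Q_0)$. Let $\psi$ be a smooth cutoff, supported inside $Q_0$ and equal to $1$ on $\frac12Q_0$. Put
\[
F=\sum_ix_iU(v_i),\qquad\Gamma=\sum_iw_i\psi(v_i)\nabla U(v_i)\nabla U(v_i)^\top .
\]
The sets in \eqref{remez} form a class of VC dimension at most $Ck^{d-1}$, with $C$ independent of $A$. Fix $A$ large. By Lemma \ref{tech}(iii), with probability at least $1-e^{-ck}$ each of them carries $w$-weight at least $2^{-d-2}\sum w_i\ge1$. On this event, $\lambda_{\min}(\Gamma)\ge s_0:=e^{-2C_1k}$.

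Let $\chi=\chi_0(\lambda_{\min}(\Gamma)/s_0)$, where the Lipschitz function $\chi_0$ takes values in $[0,1]$, vanishes on $[0,1/2]$, and equals $1$ on $[1,\infty)$. The matrix $\Theta=\chi\Gamma^{-1}$ is a bounded Lipschitz function of $\Gamma$, with constants $e^{Ck}$. For a fixed vector $b$, define
\[
V_i=\frac{w_i}{x_i}\psi(v_i)\nabla U(v_i)^\top\Theta b\in\R^d .
\]
The derivative of $F$ along the vector field $V=(V_i)$ is $\chi b$. For smooth $\varphi$ with values in $[0,1]$, integration by parts in the locations gives
\[
\frac d{ds}E[\chi\varphi(F+sb)]=-E[\varphi(F+sb)\operatorname{div}V].
\]

The divergence has two parts. The first is the inner product of $\Theta b$ with the sum of the independent centered vectors $(w_i/x_i)\operatorname{div}(\psi\nabla U)(v_i)$. Here $\sum(w_i/x_i)^2\le e^{4k}\sum w_i$. In the second part the derivative falls on $\Theta$. Here $|w_i/x_i|\le e^{2k}$ and $\|\partial_{v_i}\Gamma\|\le w_ie^{Ck}$. Both parts therefore have expected absolute value at most $e^{Ck}|b|$. Consequently, given the sizes,
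\begin{equation}\label{fd}
d_{TV}(F+b,F)\le e^{-ck}+e^{Ck}|b|.
\end{equation}

\smallskip
(Step 3) \emph{Passing to the next scale.} We find constants $C_0$ and $M$ with the following property for all large $j$. Let $f$ be supported in $\overline B_r$, with $\|f\|\le e^{-C_0k_j}$ and $r':=r+(M+d)\delta_j\le2$. Then $L_j$ can be coupled with a copy $L_j'$ so that, except with probability $e^{-ck_j}$,
\begin{equation}\label{next}
f+L_j=f'+L_j'\ \text{ on }\mathcal H,\quad\text{for some $f'$ on $\overline B_{r'}$ with }\|f'\|\le e^{-C_0k_{j+1}}.
\end{equation}

Cover $\overline B_r$ by at most $Ck^d$ disjoint cubes $Q$ of side $\delta$, and let $f_Q$ be the restriction of $f$ to $Q$. In each cube, keep the jump sizes and apply \eqref{fd} with $b=f_Q(U)$. Choose $C_0$ so large that the right side of \eqref{fd} is at most $2e^{-ck}$. Lift a maximal coupling of $F+b$ and $F$ to the locations. Except with probability $Ce^{-ck}$, the measure
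\[
\ell_Q=f_Q+\sum_ix_i(\delta_{v_i}-\delta_{v_i'})
\]
then annihilates $\mathcal T$.

The centered measure $\sum x_i(\delta_{v_i}-dv)$ has expected squared norm at most $C\sum x_i^2\le CN$ in the dual of $H^d(Q_0)$. The same holds for the $v_i'$. So $|\ell_Q(h)|\le e^k\|h\|_{C^d(Q_0)}$ for all $h$, except with probability $e^{-ck}$.

Let $z_Q$ be the center of $Q$. Subtract from $u\in\mathcal H$ its Taylor polynomial, and bound the remainder by Lemma \ref{tech}(ii). For large $M$ we obtain
\[
|\ell_Q(u)|\le e^k(C/M)^k\sup_{B(z_Q,M\delta)}|u|,
\]
with $C$ independent of $M$. By the Hahn--Banach theorem, $\ell_Q$ agrees on $\mathcal H$ with a measure on $\overline{B(z_Q,M\delta)}$ of norm at most $(Ce/M)^k$. Let $f'$ be the sum of these measures. For $M$ large enough, this proves \eqref{next}.

\smallskip
(Step 4) \emph{Iteration.} We may assume that $\|f\|$ is positive and small. Let $j_0$ be the largest index with $\|f\|\le e^{-C_0k_{j_0}}$. Then $j_0$ is large, so $r_j=1+(M+d)\sum_{j_0\le i<j}\delta_i\le2$ for all $j\ge j_0$. Fix a Lipschitz function $\varphi$ with values in $[0,1]$, and an integer $J>j_0$. Put $S_j=\sum_{j\le i<J}L_i(u)$ and
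\[
\Delta_j=\sup\big|E\varphi(y+S_j+f'(u))-E\varphi(y+S_j)\big|.
\]
The supremum is over all vectors $y$ and all $f'$ on $\overline B_{r_j}$ with $\|f'\|\le e^{-C_0k_j}$. Conditioning on the coupled pair in Step 3 gives $\Delta_j\le e^{-ck_j}+\Delta_{j+1}$. Also $\Delta_J\le C_{\varphi,u}e^{-C_0k_J}$.

In law, $L(1_{B_3}u)$ is $S_{j_0}$ plus an independent vector. Letting $J\to\infty$, we bound the difference of the expectations of $\varphi$ by
\[
\sum_{j\ge j_0}e^{-ck_j}\le C\|f\|^{c/(2C_0)}.
\]
This bound does not depend on $\varphi$ or $u$, so it bounds the total variation distance.
\end{proof}

\begin{lemma}\label{maurey}
Let $\Pi$ be a Poisson process on $B_R\subset\R^{d-1}$, $R\le\tau$, with intensity at most $\varrho\le1$. Let $K$ be supported in $\overline B_{8\tau}$, bounded by $1$, and $\tau^{C_1}$-Lipschitz. For large $\tau$, with probability at least $1-e^{-\log^2\tau}$, all finite complex measures $a$ satisfy
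\[
\sum_{x\in\Pi}|K*a(x)|^2\le C\varrho\|K*a\|_{L^2}^2+C(\log\tau)^3\|a\|^2 .
\]
\end{lemma}

\begin{proof}
Let $\|a\|=1$ and $f=K*a$. Round translations and phases to a fine grid. On $B_R$, $f$ is then within $\tau^{-2d}$ of the convex hull of a fixed family of $\tau^C$ functions $e^{i\vartheta}K(\cdot-y)$.

Let $s\in[\tau^{-d},1]$ be dyadic, and sample $\lceil Cs^{-2}\log\tau\rceil$ members of the family according to the convex weights. By Hoeffding's inequality and a union bound over a grid, some average $f_s$ of this many members satisfies $|f-f_s|\le s/4$ on $B_R$. There are at most $\exp(Cs^{-2}\log^2\tau)$ such averages.

A Poisson variable $N$ satisfies $P(N\ge2EN+y)\le e^{-y}$. Apply this to the number of points of $\Pi$ in $\{|f_s|>s/2\}$, for all $s$ and all possible averages. With the stated probability, for all $f$ and $s$,
\[
\#\{x\in\Pi:|f(x)|>s\}\le2\varrho\operatorname{vol}\{|f|>s/4\}+Cs^{-2}\log^2\tau ,
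\]
and also $\#\Pi\le\tau^d$. Multiply by $s^2$ and sum over $s$. The points with $|f|\le2\tau^{-d}$ contribute at most $1$.
\end{proof}

\begin{lemma}\label{riesz}
Let $d\ge3$ and $\eta>0$. There are $m\in\N$ and $c_0>0$ with the following property. For large $\tau$ and $\tau^{1/2}\le R\le\tau$, there is a class of \emph{good} configurations in $B_R\subset\R^{d-1}$ such that:
\begin{enumerate}
\item[(i)] A Poisson process of intensity at most $\varrho=\tau^{-\eta}/R$ is good with probability at least $1-\tau^{-d-1}$.
\item[(ii)] Every subfamily of the union of two good configurations, counted with multiplicity, can be partitioned into clusters $\cl$ of at most $m$ points. Each cluster has a center $x_\cl\in\cl$, a scale $\rho_\cl\in[\tau^{c_0},\tau]$, and diameter at most $m\rho_\cl$. For all polynomials $p_\cl$ of degree at most $\rho_\cl^2$,
\[
\Big\|\sum_\cl e^{i\omega\cdot x_\cl}p_\cl(\omega)\Big\|^2_{L^2(S^{d-2})}\ge\frac12\sum_\cl\|p_\cl\|^2_{L^2(S^{d-2})}.
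\]
\end{enumerate}
\end{lemma}

\begin{proof}
We write $\mathcal L$ for factors of the form $C(\log\tau)^C$.

\smallskip
(Step 1) \emph{Good configurations.} Let $Y_1,Y_2,\dots$ be a real orthonormal basis of spherical harmonics on $S^{d-2}$, ordered by degree. Let $\sum_r\psi(x/r)=1$ be a dyadic partition of unity on $\R^{d-1}\setminus\{0\}$, with $\psi$ smooth, radial and supported in $\{1/2\le|x|\le2\}$. For $l,l'\le\tau$ and dyadic $r\in[1,4R]$, put
\[
K(x)=K_{l,l',r}(x)=\psi(x/r)\int_{S^{d-2}}Y_lY_{l'}e^{i\omega\cdot x}d\omega .
\]
Then $K(-x)=\overline{K(x)}$. With $\Theta=C\max\{l,l'\}^C$ and $C=C(d)$,
\[
\|K\|_\infty\le\Theta r^{-(d-2)/2},\qquad\|\hat K\|_\infty\le\Theta r .
\]
The first bound is Lemma \ref{tech}(v). For the second, $\hat K$ is a constant times the convolution of $Y_lY_{l'}d\omega$ with $r^{d-1}\hat\psi(r\,\cdot)$.

Call a configuration good if it has the following three properties.
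\begin{itemize}
\item Every ball of radius $\tau^{1/(4d)}$ contains at most $m/2$ points.
\item Every cube of side $r\geq1$ contains at most $\mathcal L(1+\varrho r^{d-1})$ points.
\item The conclusion of Lemma \ref{maurey} holds for all the kernels $\Theta^{-1}r^{(d-2)/2}K$.
\end{itemize}
The mean number of points in a ball of radius $2\tau^{1/(4d)}$ is $O(\tau^{-1/4})$. So, for a large $m=m(d)$, (i) follows from Poisson tail bounds, Lemma \ref{maurey} and a union bound.

\smallskip
(Step 2) \emph{An operator bound.} Let $\Pi$ be a subfamily of the union of two good configurations. Adding their two inequalities gives, for every measure $a$,
\begin{equation}\label{rv}
\sum_{x\in\Pi}|K*a(x)|^2\le\mathcal L\big(\varrho\|K*a\|_{L^2}^2+\Theta^2r^{2-d}\|a\|^2\big).
\end{equation}
First apply this to $a=f\,dx$, with $f$ supported in a cube of side $5r$. Since $\varrho r\le1$, we get $\sum_\Pi|K*f|^2\le\mathcal L\Theta^2r\|f\|_{L^2}^2$.

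Now let $a$ be supported on the points of $\Pi$ in one cube of side $r$. By duality, $\|K*a\|_{L^2}^2\le\mathcal L\Theta^2r\|a\|_{\ell^2}^2$. By the counting bound, $\|a\|^2\le\mathcal L(1+\varrho r^{d-1})\|a\|_{\ell^2}^2$. A second use of \eqref{rv} gives
\[
\sum_{x\in\Pi}|K*a(x)|^2\le\mathcal L\Theta^2(\varrho r+r^{2-d})\|a\|^2_{\ell^2}.
\]
The functions $K*a$ belonging to different cubes have supports with bounded overlap. Since $d\ge3$, we conclude that
\begin{equation}\label{op}
\big\|(K(x-x'))_{x,x'\in\Pi}\big\|_{\ell^2\to\ell^2}\le\mathcal L\Theta\,(\tau^{-\eta/2}+r^{-1/2}).
\end{equation}

\smallskip
(Step 3) \emph{Clusters.} Let $A$ be large and $\varepsilon$ small, and put $\rho_i=\tau^{\varepsilon A^{i-m}}$ for $0\le i\le m$. An $i$-component is a connected component of $\Pi$ when points within distance $\rho_i$ are joined. For $\varepsilon<1/(4d)$, all components have at most $m$ points. Hence each point lies in an $i$-component, with $i<m$, that is also an $(i+1)$-component. Any two such sets are nested or disjoint.

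Take the maximal ones as clusters, with $\rho_\cl=\rho_i$ for a corresponding $i$ and any center $x_\cl\in\cl$. A cluster has diameter at most $m\rho_\cl$. Its distance from the rest of $\Pi$ exceeds $\rho_\cl^A$.

On the sphere, write $p_\cl=\sum_{l\le\rho_\cl^{2d}}b_{\cl,l}Y_l$. Suppose that $\cl\ne\cl'$ and $b_{\cl,l}b_{\cl',l'}\ne0$, and put $j=\max\{l,l'\}$. Then
\[
|x_\cl-x_{\cl'}|>r_j:=\max\{j^{1/(2d)},\rho_0\}^A .
\]
The cross terms in the squared norm in (ii) therefore add up to
\[
\sum_{l,l'\le\rho_m^{2d}}\ \sum_{r_j/2\le r\le4R}\ \sum_{\cl,\cl'}b_{\cl,l}\overline{b_{\cl',l'}}K_{l,l',r}(x_\cl-x_{\cl'}).
\]
By \eqref{op}, their modulus is at most
\[
\mathcal L\Big(\tau^{C\varepsilon-\eta/2}+\rho_0^{-A/4}\sum_{j\ge1}j^{C-A/(8d)}\Big)\sum_\cl\|p_\cl\|^2_{L^2},\qquad C=C(d).
\]
For $A$ large and $\varepsilon$ small, the factor in front of the last sum tends to zero.
\end{proof}

\begin{lemma}\label{kill}
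Let $\zeta=n+i\omega$ with $n,\omega$ orthonormal. Put $\bar\partial=\frac12\zeta\cdot\nabla$, $\partial=\frac12\bar\zeta\cdot\nabla$ and
\[
J_z=(\zeta\cdot(v-z))\partial-(\bar\zeta\cdot(v-z))\bar\partial ,
\]
which is $-i$ times a rotation generator about $z$. Let $z_0$ (the target) and $z_1,\dots,z_r$ be points. There is a product $D$ of at most $C_r$ factors $J_{z_i}-j$, $|j|\le C_r$, such that, for every smooth $f$,
\[
Df(z_i)=0\quad(1\le i\le r),\qquad Df(z_0)=c_D\bar\partial^Nf(z_0).
\]
Here $N\le C_r$ and $|c_D|\ge\prod_{i=1}^r|\zeta\cdot(z_0-z_i)|^{3^{i-1}}$.
\end{lemma}

\begin{proof}
We have $\partial^a\bar\partial^b(J_zf)(z)=(a-b)\partial^a\bar\partial^bf(z)$. Hence all derivatives in $\partial,\bar\partial$ of order at most $N$ of $\prod_{|j|\le N}(J_z-j)f$ vanish at $z$. Put $D_0=1$ and
\[
D_i=D_{i-1}\prod_{|j|\le N_{i-1}}(J_{z_i}-j),
\]
where $N_i=(3^i-1)/2$ is the order of $D_i$. By induction, $D_rf$ vanishes at $z_1,\dots,z_r$ for every $f$. Let $N=N_r$. The coefficient of $\bar\partial^N$ in $D_r$ at $z_0$ has modulus $\prod_i|\zeta\cdot(z_0-z_i)|^{3^{i-1}}$. Finally, put $D=D_r\prod_{-N<j\le N}(J_{z_0}-j)$. At $z_0$, the last product removes every term of $D_r$ except $\bar\partial^N$, which it multiplies by $(2N)!$.
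\end{proof}

\section{Technical lemmas}

The following standard facts are used without proof.

\begin{lemma}\label{tech}
\begin{enumerate}
\item[(i)] \emph{(Markov--Nikolskii and Remez inequalities; see \cite{BG} for the latter.)} Let $T$ be a real polynomial of degree at most $k\ge1$ on a unit cube $Q_0\subset\R^d$. Then $\|T\|_{C^j(Q_0)}\le C_jk^{C_j}\|T\|_{L^2(Q_0)}$. For measurable $S\subset Q_0$,
\[
\sup_{Q_0}|T|\le(4d/\operatorname{vol}S)^k\sup_S|T|.
\]
\item[(ii)] \emph{(\cite{MN}.)} If $\mathcal Pu=0$ in $B(z,r)$ with $r\le1$, then $u$ is real analytic there, and
\[
|\partial^\alpha u(z)|\le C^{|\alpha|+1}\alpha!\,r^{-|\alpha|}\sup_{B(z,r)}|u|,\qquad C=C(\mathcal P).
\]
\item[(iii)] \emph{(Symmetrization and chaining, \cite[Chapters 2.2, 2.3, 2.6]{VW}, with the bounded differences inequality.)} Let $v_i$ be i.i.d., let $w_i$ be finitely many constants, and let $\mathcal S$ be a suitably measurable class of sets of VC dimension $V\geq1$. With probability at least $1-e^{-y}$,
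\[
\sup_{S\in\mathcal S}\Big|\sum_iw_i\big(1_S(v_i)-P(v_1\in S)\big)\Big|\le C\Big((V+y)\sum_iw_i^2\Big)^{1/2}.
\]
\item[(iv)] \emph{(\cite{Ho}.)} Let $F$ be a compactly supported distribution on $\mathbb C$ with $\bar\partial F\in L^2$. Let $\varphi$ be real and smooth near its support. Then $F\in H^1$ and
\[
\int|\bar\partial F|^2e^\varphi\ge\frac14\int(\Delta\varphi)|F|^2e^\varphi .
\]
\item[(v)] \emph{(Stationary phase, \cite[Chapter VIII]{St}.)} For $d\ge3$ and $x\in\R^{d-1}$,
\[
\Big|\int_{S^{d-2}}Y(\omega)e^{i\omega\cdot x}d\omega\Big|\le C\|Y\|_{C^{2d}}(1+|x|)^{-(d-2)/2}.
\]
\end{enumerate}
\end{lemma}

\end{document}
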